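\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Nc}{\mathcal N}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Zg}{\mathfrak Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathbf p}
\newcommand{\sA}{\mathsf A}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Coh}{Coh}
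\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\FILT}{FILT}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DM}{DM}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exas}[equation]{Examples}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=8mm}

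\title[The PBW theorem in K-theory and motives]
{The PBW theorem for the Hall algebra of a surface in algebraic K-theory and in motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be any smooth quasi-projective surface over $\CC$. We prove a
Poincar\'e--Birkhoff--Witt theorem for the K-theoretic Hall algebra of $0$-dimensional sheaves
on $S$. It holds over $\ZZ$, for all higher K-groups and with arbitrary conditions on the support,
and it expresses the K-theory of the moduli stack through that of products of Hilbert schemes of
points. It comes from a semiorthogonal decomposition of the derived category whose blocks carry
t-structures with explicit hearts. We also lift the PBW isomorphism of Kapranov and Vasserot from
Borel--Moore homology to rational motives, and so compute the rational Chow groups of the stack.
\end{abstract}

\maketitle
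\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Let $S$ be a smooth connected quasi-projective surface over $\CC$, and let
$\Coh_0(S)=\bigsqcup_n\Coh_0^{(n)}(S)$ be the stack of sheaves of finite length on $S$.
Its Borel--Moore homology $R(S)$ is an algebra under the Hall product, and it acts by Hecke
operators on the homology of moduli of sheaves. The main theorem of Kapranov and Vasserot
\cite[\S 7.1]{KV} states that the symmetrized product is an isomorphism
\begin{equation}\label{eq:KV}
\sigma:\Sym\big(H^{\rm BM}_\bullet(S,\QQ)\otimes\Theta'\big)\simeq R(S),
\qquad \Theta'=qt\,\QQ[q,t].
\end{equation}
Their proof assembles $S$ from analytic balls.

The Hall product also exists on the Chow groups and on the algebraic K-theory of $\Coh_0(S)$,
see \cite[\S 4.6]{KV} and \cite{Zh}. These groups cannot be computed from analytic balls, and
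\cite[\S 0.5]{KV} names this as the obstacle to finding the size of the K-theoretic algebra.
The problem is raised again in \cite[\S 1.3]{Pa}. In this paper we solve it for every $S$.

\subsection{Description of the results}
Write $G_i$ for the K-groups of coherent sheaves and $d(\mu)$ for the denominator of a rational
number $\mu$. Our main result, Theorem \ref{thm:K}, gives for all $n$ and all $i\geq0$ an
isomorphism of abelian groups
\begin{equation}\label{eq:intro}
G_i\big(\Coh_0^{(n)}(S)\big)\;\simeq\bigoplus_{\sum_\mu m_\mu d(\mu)=n}
K_i\Big(\prod_{\mu\in\QQ}\Hilb^{m_\mu}(S)\Big).
\end{equation}
No integer is inverted, and there is no hypothesis on the cohomology or the canonical class of $S$.
The isomorphism is of PBW type. For each $\mu\in\QQ$, the Hall algebra $G_0(\Coh_0(S))$ contains
a copy of the commutative ring
\[
\bigoplus_mK_0^{\Sg_m}(S^m)\simeq\bigoplus_mK_0(\Hilb^m(S)),
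\]
and on external products \eqref{eq:intro} multiplies these copies in the order of increasing $\mu$.
The theorem also holds over each locally closed subset of the symmetric product $S^{(n)}$.
With rational coefficients it takes the shape of \eqref{eq:KV} (Corollary \ref{cor:Q}):
\begin{equation}\label{eq:introQ}
G_i(\Coh_0(S))\otimes\QQ\;\simeq\;\bigoplus_{l\geq0}
\big(K_i(S^l)\otimes\Theta_K^{\otimes l}\big)^{\Sg_l},\qquad \Theta_K=t\,\QQ[q^{\pm1},t].
\end{equation}

Our second result, Theorem \ref{thm:mot}, lifts the map $\sigma$ itself to an isomorphism of
rational motives over $S^{(n)}$. For the rational higher Chow groups it gives
\begin{equation}\label{eq:introA}
A_\bullet(\Coh_0(S),i)\;\simeq\;\bigoplus_{l\geq0}
\big(A_\bullet(S^l,i)\otimes\Theta'^{\,\otimes l}\big)^{\Sg_l}.
\end{equation}
In homology the K\"unneth formula turns the right hand side into the symmetric algebra
of \eqref{eq:KV}. For Chow groups the powers of $S$ are needed, see Remark \ref{rem:kun}.

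\subsection{Role of t-structures}
We deduce \eqref{eq:intro} from a statement about categories, Theorem \ref{thm:cat}, which can be
checked in \'etale charts. The bounded derived category of the derived moduli stack has a
semiorthogonal decomposition indexed as in \eqref{eq:intro}. Already for $n=1$, the blocks are not
the derived categories of the corresponding varieties, because the derived structure adds
endomorphisms of degree $2$. However, it adds nothing in degrees $\leq1$. This has two consequences.
First, the symmetry of the Hall product of sheaves with disjoint supports extends across the
diagonals for our generators. Second, each block has a bounded t-structure whose heart is the
category of equivariant coherent sheaves on a power of $S$. The heart determines the K-theory.

We do not determine the blocks as dg-categories, nor the commutation relations between
different slopes.

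\subsection{Relation to other work}
The algebra $R(S)$ has been computed for $S=\AAA^2$ by Davison \cite{D1}, and for $S$ with pure
cohomology by Mellit, Minets, Schiffmann and Vasserot \cite{MMSV}. The isomorphism \eqref{eq:KV} was
lifted to mixed Hodge modules in \cite[App.~A]{D2} and \cite{DHS}. The class of the stack in the
Grothendieck ring is studied in \cite{FR}. These results do not determine Chow groups or algebraic
K-groups. Our motivic theorem uses the local theorem of \cite{KV} as an input, and its method is
close to that of de Cataldo and Migliorini for Hilbert schemes \cite{dCM}. Our K-theoretic results
do not use \eqref{eq:KV}.

The closest earlier work is that of P\u adurariu \cite{Pa}. He decomposed the categorical Hall
algebra of Porta and Sala \cite{PS} by slopes, into products of \emph{quasi-BPS categories} defined
by weight conditions; see \cite{BPT} for general stacks. He also proved a rational PBW theorem for
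the image of topological K-theory in a shuffle algebra, assuming $H^1(S,\QQ)=0$. Thus the existence
of a decomposition by slopes is due to him. What is new here is the description of the blocks, and
of their K-theory, in terms of $S$.

Our generators are line bundles on the stacks of one-point filtrations of Negu\c t \cite{Ne}, see also
\cite{GN}. For $S=\AAA^2$, P\u adurariu and Toda proved that such objects lie in the quasi-BPS
categories and that their products give bases of torus-localized K-theory \cite{PT1}. They predicted
that a single object generates the category in the coprime case \cite{PT2}. Related generators are
computed in \cite{BLM}. A work of Cautis, P\u adurariu and Toda on the derived category of the
commuting stack is announced in \cite{Ca}; we have not seen it, and it may overlap with
\S\ref{sec:flat}. The case $S=\AAA^2$ is only an input for us, but we know of no published statement
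that is strong enough, so we prove what we need. The weight estimates follow the method of
\cite{SV}, \cite{HLS}, \cite{Pa} and \cite{PT1}. The use of cuspidal objects is modelled on
generalized Springer theory, cf.~\cite{Gu}, and on the existence of Whittaker models for cuspidal
representations of $GL_n$.

\subsection{Structure of the paper}
In \S\ref{sec:gen} we collect facts on derived categories. In \S\ref{sec:stacks} we define the functors
that enter the PBW theorem. In \S\ref{sec:flat} we treat $S=\AAA^2$. In \S\ref{sec:global} we pass to an
arbitrary surface and prove \eqref{eq:intro} and \eqref{eq:introQ}. The motivic theorem is proved in
\S\ref{sec:mot}, which does not depend on \S\ref{sec:flat} or \S\ref{sec:global}.

\section{Generalities on derived categories}\label{sec:gen}

\subsection{Coherent complexes}
Our stacks are derived Artin stacks of finite type over $\CC$, with affine diagonal and bounded
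structure sheaf. Let $D^b(\Xc)$ be the stable $\infty$-category of complexes with bounded coherent
cohomology on $\Xc$. A set of objects \emph{generates} a category if no proper thick subcategory
contains it. The thick subcategory generated by $P$ is denoted $\langle P\rangle$.

\begin{prop}\label{prop:DG}\hfill
\begin{enumerate}
\item A set of objects generates $D^b(\Xc)$ if and only if its right orthogonal in $\IndCoh(\Xc)$ is zero.
\item The external products generate $D^b(\Xc\times\Xc')$.
\item The pullback of a generating set by a smooth affine morphism $g$ is a generating set.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{DG}, the category $\IndCoh(\Xc)$ is compactly generated by $D^b(\Xc)$, and
$\IndCoh(\Xc\times\Xc')=\IndCoh(\Xc)\otimes\IndCoh(\Xc')$. This gives (a) and (b). In (c), ind-coherent
sheaves on the source are $g_*\Oc$-modules in ind-coherent sheaves on the target \cite[\S 4.5]{Ga}.
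So $g_*$ is conservative and (a) applies.
\end{proof}

\subsection{Hearts and approximations}
The \emph{theorem of the heart} \cite{Ba} says that a stable $\infty$-category with a bounded
t-structure has the same groups $K_i$, $i\geq0$, as its heart. In particular $K_i(D^b(\Xc))$ is the
group $G_i$ of the classical truncation of $\Xc$.

\begin{lem}\label{lem:heart}
Let $\Xc$ be a classical stack and $\Phi:D^b(\Xc)\to\mathcal D$ an exact functor. Assume that
$\Ext^i(V,V')\to\Ext^i(\Phi V,\Phi V')$ is bijective for all coherent sheaves $V,V'$ and all $i\leq1$.
Then the triangulated subcategory $\Tc$ spanned by the image of $\Phi$ is idempotent complete. It has
a bounded t-structure such that $\Phi$ is t-exact and is an equivalence on hearts. Hence $\Phi$
induces isomorphisms $G_i(\Xc)\simeq K_i(\Tc)$.
\end{lem}

\begin{proof}
The objects isomorphic to some $\Phi V$, with $V$ a sheaf, form a full abelian subcategory without
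negative Ext groups. Its short exact sequences come from triangles. It is closed under extensions,
by the hypothesis for $i=1$. By \cite[1.3.13, 1.3.14]{BBD} it is the heart of a bounded t-structure on
$\Tc$. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}.
\end{proof}

\begin{lem}\label{lem:approx}
Let $P,F$ be objects of an idempotent complete triangulated category. Assume that the graded ring
$\End^\bullet(P)$ is noetherian of finite global dimension, and that $\Hom^\bullet(F,P)$ is a finitely
generated module over it. Then there is a triangle $F''\to F\to F'$ with $F'\in\langle P\rangle$ and
$\Hom^\bullet(F'',P)=0$.
\end{lem}

\begin{proof}
The objects which admit such a triangle form a triangulated subcategory containing $P$.
Generators of $M=\Hom^\bullet(F,P)$ give a map from $F$ to a finite sum $P'$ of shifts of $P$.
If $M$ is projective, we take for $F'$ the corresponding summand of $P'$. Otherwise the module
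attached to the cone of $F\to P'$ is a syzygy of $M$, and we use induction on the projective dimension.
\end{proof}

\section{Stacks of one-point filtrations}\label{sec:stacks}

\subsection{The Hall product}
Let $\MM_n$ be the derived stack of sheaves of length $n$ on $S$. Its classical truncation is
$\Coh^{(n)}_0(S)$, and the support cycle defines a map $\pi:\Coh_0^{(n)}(S)\to S^{(n)}$. For an open
$U\subset S^{(n)}$, let $\MM_U\subset\MM_n$ be the corresponding open substack.

Let $\FILT_{n_1,\dots,n_k}$ be the derived stack of filtrations $0=F_0\subset\dots\subset F_k$ such that
$F_j/F_{j-1}$ has length $n_j$. It is quasi-smooth over $\prod_j\MM_{n_j}$ and proper over $\MM_n$,
where $n=\sum n_j$. Pullback followed by pushforward is the Hall functor
$D^b(\prod_j\MM_{n_j})\to D^b(\MM_n)$. It defines an associative product $*$, see \cite{PS}, and hence
the Hall product on $G_0(\Coh_0(S))=\bigoplus_nG_0(\MM_n)$.

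\subsection{One-point filtrations}\label{ss:Z}
Write $\mathfrak F_d=\FILT_{1,\dots,1}$, with $d$ steps. Let $\Zg_1=S\times B\Gm$ be the classical
truncation of $\MM_1$. Let $\Zg_2$ be the classical closed substack of $\mathfrak F_2$ where the two
support points are equal. Recording the filtered sheaves $F_{j+1}/F_{j-1}$ gives the first map in
\[
\mathfrak F_d\lra\mathfrak F_2\times_{\MM_1}\dots\times_{\MM_1}\mathfrak F_2
\longleftarrow\Zg_2\times_{\Zg_1}\dots\times_{\Zg_1}\Zg_2\qquad(d-1\text{ factors}).
\]
We define $\Zg_d$ as the derived fiber product. It maps to $\MM_d$, and to $S$ by the support point.

For $S=\AAA^2$ this is explicit. Let $B\subset GL_d$ be the upper triangular subgroup,
$\mathfrak b$ its Lie algebra and $\n$ the nilradical. Put $\n'=\n\oplus\CC\cdot1$ and $\n_2=[\n,\n]$.
The first two stacks above are the derived stacks of commuting pairs in $\mathfrak b$ and in
$\mathfrak b/\n_2$. The third is the smooth stack of pairs in $\n'/\n_2$. Therefore
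\begin{equation}\label{eq:Zflat}
\Zg_d=\big[\{(X,Y)\in\n'\times\n'\,;\,[X,Y]=0\text{ in }\n_2\}/B\big],
\end{equation}
where the zero locus is derived.

Let $\Lc_j$ be the line bundle $H^0(S,F_j/F_{j-1})$. For $\mu=v/d$ in lowest terms, we put
\[
\Lc(\mu)=\bigotimes_{j=1}^d\Lc_j^{\,\lfloor\mu j\rfloor-\lfloor\mu(j-1)\rfloor}\quad\text{on }\Zg_d.
\]

\subsection{Types}
A \emph{type} of length $n$ is a list $\tau=(\mu_1\leq\dots\leq\mu_r)$ of rational numbers
$\mu_j=v_j/d_j$, in lowest terms, with $\sum d_j=n$. Let $m_\mu$ be the multiplicity of $\mu$ in
$\tau$, and $\Sg_\tau=\prod_\mu\Sg_{m_\mu}\subset\Sg_r$. Placing the vectors $(d_j,v_j)$ end to end, we
get the graph of a convex function $\pp_\tau$ on $[0,n]$. We call such functions \emph{polygons}. Every
convex piecewise linear function which vanishes at $0$ and has its vertices and endpoints in $\ZZ^2$
is the polygon of a unique type. We write $\pp\leq\pp'$ if the endpoints agree and the inequality holds
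pointwise, and $\pp<\pp'$ if moreover $\pp\neq\pp'$.

Put $\Zg_\tau=\FILT_{d_1,\dots,d_r}\times_{\prod\MM_{d_j}}\prod\Zg_{d_j}$, and let $\Lc(\tau)$ be the
pullback of $\boxtimes_j\Lc(\mu_j)$ to $\Zg_\tau$. In the diagram
\begin{equation}\label{eq:corr}
S^r\overset q\longleftarrow\Zg_\tau\overset p\lra\MM_n
\end{equation}
the map $q$ is quasi-smooth and $p$ is proper, by \eqref{eq:Zflat} and \S\ref{ss:charts} below. We define
\[
\Psi_\tau:D^b(S^r)\to D^b(\MM_n),\quad \Psi_\tau(V)=p_*(q^*V\otimes\Lc(\tau)),
\qquad P_\tau=\Psi_\tau(\Oc).
\]
This is the integral functor with kernel $\Pc_\tau=(q,p)_*\Lc(\tau)$. For $r=1$ we write $\Ec_\mu$
instead of $P_\tau$. Thus $P_\tau=\Ec_{\mu_1}*\dots*\Ec_{\mu_r}$ is the image of
$\Ec_\tau=\boxtimes_j\Ec_{\mu_j}$ under the Hall functor.

The diagram \eqref{eq:corr} lies over $S^{(n)}$ by means of the finite map
$c_\tau:S^r\to S^{(n)}$, $(x_j)\mapsto\sum d_jx_j$. We write $S^r_U=c_\tau^{-1}(U)$, and keep the notation
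$\Psi_\tau$ for the functor $D^b(S_U^r)\to D^b(\MM_U)$.

Let $U_\circ\subset S^{(n)}$ be the open set of cycles with at least $r$ distinct points. Then
$S^r_\circ=S^r_{U_\circ}$ is the complement of the diagonals, which have codimension $2$. A filtration whose
quotients have disjoint supports splits canonically, so $\Zg_\tau=\prod_j\Zg_{d_j}$ over $S_\circ^r$.
Permuting the factors makes $\Pc_\tau$ equivariant for $\Sg_\tau$ over $U_\circ$. We call this the
\emph{tautological} equivariant structure.

\subsection{\'Etale charts}\label{ss:charts}
Call an affine open $U\subset S^{(n)}$ \emph{small} if there are an open $S'\subset S$ and an \'etale map
$f:S'\to\AAA^2$ such that every cycle in $U$ is supported in $S'$ and $f$ is injective on its support.
The small opens cover $S^{(n)}$, and an intersection of two of them is small.

For such $U$, the map $U\to(\AAA^2)^{(n)}$ is \'etale. Since $f$ identifies the formal neighborhoods of the
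supports, the diagram \eqref{eq:corr} over $U$ is the \'etale base change of the same diagram for
$\AAA^2$. (\'Etale base change makes sense for derived stacks because it is determined by the classical
truncations.) In particular $f_*$ gives an affine \'etale map $g:\MM_U\to\MM_n(\AAA^2)$ with
$g^*P_\tau=P_\tau|_{\MM_U}$. For $F,F'\in D^b(\MM_n(\AAA^2))$ we have
\begin{equation}\label{eq:bc}
\Ext^\bullet(g^*F,g^*F')=\Ext^\bullet(F,F')\otimes_{\Oc((\AAA^2)^{(n)})}\Oc(U).
\end{equation}
Indeed, the local Ext sheaves live on the classical truncations and commute with $g^*$. Taking
global sections is exact, since both stacks are quotients of affine schemes by $GL_n$.

\section{The flat case}\label{sec:flat}

\subsection{Statement}
In this section $S=\AAA^2$. We prove the following.

\begin{thm}\label{thm:flat}
Let $\tau,\tau'$ be types of length $n$.
\begin{enumerate}
\item We have $\Ext^\bullet(P_\tau,P_{\tau'})=0$ unless $\pp_\tau\leq\pp_{\tau'}$.
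\item We have $\Ext^\bullet(P_\tau,P_\tau)=\Oc(S^r)[z_1,\dots,z_r]\rtimes\Sg_\tau$, with $\deg z_j=2$.
Here $\Oc(S^r)$ acts through $\Psi_\tau$, and $\Sg_\tau$ acts tautologically over $U_\circ$.
\item The objects $P_\tau$ generate $D^b(\MM_n)$.
\end{enumerate}
\end{thm}

\subsection{Matrix factorizations}
Let $G=GL_n$ and $\g=\mathfrak{gl}_n$. Let $T$ be the diagonal torus, with characters $e_1,\dots,e_n$.
Let $\Cc_n$ be the category of $G$-equivariant matrix factorizations of
\[
W=\tr Z[X,Y],\qquad (X,Y,Z)\in\g^3=\g\otimes\CC^3,
\]
which are $\ZZ^3$-graded by the degrees in $X,Y,Z$. Define $\Cc_L$ in the same way for a Levi subgroup
$L=\prod GL_{n_j}$. The cyclic permutation of $X,Y,Z$ is an autoequivalence of $\Cc_n$.

The word ``shift'' will include twists of the grading, and we omit shifts from formulas. Accordingly,
$\Hom^\bullet(F,F')$ is the whole cohomology of the $\ZZ/2$-graded complex $(F^\vee\otimes F')^G$. It is
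finitely generated over $\Oc(\g^3)^G$, hence over $\End^\bullet(F')$. The ring $\Oc(\g^3)^G$ contains
$\sA=\CC[x,y,z]$, where $x,y,z$ are the traces of $X,Y,Z$ divided by $n$.

Because of the grading, $\Cc_n$ is idempotent complete, and every $F$ has a \emph{minimal model}
$\ol F\otimes\Oc(\g^3)$ whose differential vanishes at $0$. Here $\ol F$ is the cohomology of the fiber
of $F$ at $0$. The \emph{weights} of $F$ are the $T$-weights of $\ol F$. The weights of a cone, or of a
summand, are among those of the objects it is formed from.

Let $Q\supset B$ be a parabolic subgroup with Levi subgroup $L$, and let
$\mathfrak q=\mathfrak l\oplus\uu$ be its Lie algebra. For a graded $Q$-stable subspace $\vv\subset\g^3$
and a factorization $E$ of $W$ on $[\vv/Q]$, let $I(\vv,E)\in\Cc_n$ be the pushforward of $E$ by the proper
map $[\vv/Q]\to[\g^3/G]$. By adjunction, with the Chevalley--Eilenberg differential on the last factor,
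\begin{equation}\label{eq:adj}
\Hom^\bullet(F,I(\vv,E))=H^\bullet\big((F^\vee|_\vv\otimes E\otimes\Lambda^\bullet\uu^*)^L\big).
\end{equation}
For $E\in\Cc_L$ we put $\Ind E=I(\mathfrak q^3,E\otimes\det\uu^*)$. The relative dualizing sheaf of
$[\mathfrak q^3/Q]$ over $[\g^3/G]$ is $(\det\uu^*)^{\otimes2}$, so $(\Ind E)^\vee=\Ind(E^\vee)$.

The \emph{Koszul equivalence} \cite{Is}, \cite[\S 2.3]{To} identifies $D^b([\MM_n/\Gm^2])$ with $\Cc_n$,
and likewise for $L$. It sends a dg-module $M$ over the Koszul algebra of the equations $[X,Y]=0$, with odd
generators $\theta_a$, to $M\otimes\CC[Z_a]$ with the differential $d_M+\sum Z_a\theta_a$. It identifies
$\Hom^\bullet$ with $\Ext^\bullet$ on $\MM_n$, the $Z_a$ having degree $2$. It takes the Hall functor to
$\Ind$, see \cite[\S 3.1]{Pa} and \cite{PT1}. We use it to view $\Ec_\mu$ and $P_\tau$ as factorizations.

Let $\hh=\n_2^\perp$ be the space of matrices whose $(i,j)$ entry vanishes for $i>j+1$. For a line
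$\ell\subset\CC^3$ put $\vv_\ell=\n'\otimes\CC^3+\hh\otimes\ell$. The function $W$ vanishes on $\vv_\ell$:
this is clear for the $Z$-axis, and $W$ is $SL_3$-invariant. Fix $w\in\ZZ$ and put $\mu=w/n$. A sequence
of integers $s=(s_0,\dots,s_n)$ is \emph{admissible} if $s_0=0$, $s_n=w$ and $\mu j-1\leq s_j\leq\mu j$
for all $j$. We define
\[
\chi_s=\sum_j(s_j-s_{j-1})e_j-\det\n_2,\qquad \Ec^\ell_s=I(\vv_\ell,\Oc\otimes\chi_s).
\]
This object is graded when $\ell$ is one of the coordinate axes, which we denote by $X,Y,Z$. The Koszul
equivalence sends the Koszul algebra in \eqref{eq:Zflat} to $\Oc(\vv_Z)\otimes\det\n_2^*$. Hence
\begin{equation}\label{eq:E}
\Ec_\mu=\Ec^Z_s\quad\text{if }\gcd(n,w)=1\text{ and }s_j=\lfloor\mu j\rfloor.
\end{equation}

\subsection{Weights and polygons}
The category $\Cc_n$ is the orthogonal sum of the subcategories on which the center of $G$ acts with a
given weight $w$. We work in one of them. For a character $\chi$ of $T$ and $I\subset\{1,\dots,n\}$, put
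\[
h_\chi(I)=\sum_{i\in I}\chi_i+|I|(n-|I|).
\]
Let $\pp_\chi$ be the greatest convex function such that $\pp_\chi(|I|)\leq h_\chi(I)$ for all $I$. It is a
polygon ending at $(n,w)$. Let $\lambda_a$ be the cocharacter $(1^a,0^{n-a})$.

\begin{Defi}
An object $F$ is \emph{balanced} if $h_\chi(I)\geq\mu|I|$ for all its weights $\chi$ and all $I$, where
$\mu=w/n$. It is \emph{cuspidal} if these inequalities are strict for $0<|I|<n$. An object of $\Cc_L$
with a fixed central character is \emph{balanced} if this holds in each factor of $L$.
\end{Defi}

The balanced objects form the quasi-BPS category of \cite{PT1}. If $\gcd(n,w)=1$, all of them are cuspidal.
Applying the definition to $I$ and to its complement, we see that the $\lambda_a$-weights of a cuspidal
object lie in an open interval of length $2a(n-a)$, for $0<a<n$.

A \emph{subdivision} of a polygon $\pp$ is a sequence $0=a_0<\dots<a_k=n$ of integers such that
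$\pp(a_j)\in\ZZ$ and $\pp$ is linear on each $[a_{j-1},a_j]$. It determines $Q$ and $L$, and the character
$\zeta=(\pp(a_j)-\pp(a_{j-1}))_j$ of the center of $L$. Let $\Res F\in\Cc_L$ be the summand of
$F|_{\mathfrak l^3}\otimes\det\uu$ with central character $\zeta$. Its weights are the $\chi+\det\uu$, where
$\chi$ is a weight of $F$ such that $h_\chi([1,a_j])=\pp(a_j)$ for all $j$.

\begin{lem}\label{lem:res}
Fix a subdivision of $\pp$, and let $E\in\Cc_L$ have central character $\zeta$. Assume that no weight $\chi$
of $F$ satisfies $\pp_\chi<\pp$. Then $\Res F$ is balanced, and
\[
\Hom^\bullet(F,\Ind E)=\Hom^\bullet(\Res F,E).
\]
If moreover no weight satisfies $\pp_\chi=\pp$, then $\Res F=0$.
\end{lem}

\begin{proof}
Take $F$ minimal. The complex in \eqref{eq:adj} is the $L$-invariant part of
\[
\ol F^*\otimes E\otimes\det\uu^*\otimes\Sym(\uu^*)^{\otimes3}\otimes\Lambda^\bullet\uu^*.
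\]
For $a=a_j$, the cocharacter $\lambda_a$ acts on $E\otimes\det\uu^*$ with weight $\pp(a)-a(n-a)$. Each weight
of $\uu^*$ is $\leq0$ on all the $\lambda_{a_j}$ and is negative on one of them. So a weight $\chi$ of $F$
contributes only if $h_\chi([1,a_j])\leq\pp(a_j)$ for all $j$. By convexity this gives $\pp_\chi\leq\pp$.
Hence $\pp_\chi=\pp$, all these inequalities are equalities, and the last two factors contribute only their
constants. What remains is the complex which computes $\Hom^\bullet(\Res F,E)$. The last claim follows too.

Let $\chi$ be such a weight, and let $J$ be a subset of the $j$-th block, whose size is $n_j$. Then
\[
\sum_{i\in J}(\chi+\det\uu)_i+|J|(n_j-|J|)=h_\chi([1,a_{j-1}]\cup J)-h_\chi([1,a_{j-1}])
\geq\pp(a_{j-1}+|J|)-\pp(a_{j-1}).
\]
So $\Res F$ is balanced.
\end{proof}

For a cocharacter $\nu$ and a $T$-module $N$, let $\low_\nu N$ be the least $\nu$-weight of $N$. Let $N_\nu^+$
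and $N_\nu^-$ be the sums of the absolute values of its positive and of its negative $\nu$-weights.

\begin{lem}\label{lem:morse}
Let $F=I(\vv,E)$, where the terms of $E$ are locally free, and put
$M=E|_0\otimes\Lambda^\bullet(\g^3/\vv)^*$. Let $\lambda$ be a cocharacter. Assume that
\[
\low_\nu M+\uu^-_\nu\geq c\quad\text{for every permutation $\nu$ of $\lambda$}.
\]
Then $\low_\lambda\ol F\geq c$. Suppose further that every $\nu$ which gives equality has centralizer $L$.
Then the multiplicity of the weight $c$ in $\ol F$ is at most the sum, over these $\nu$, of the
multiplicities of $\low_\nu M$ in $M$.
\end{lem}

\begin{proof}
The $Q$-module $M$ is the sum of the Tor groups over $\Oc(\g^3)$ of the terms of $E$ with the residue field at
$0$. By base change, $\ol F$ is a subquotient of $H^\bullet(G/Q,M)$. The components of the fixed locus of
$\lambda$ in $G/Q$ correspond to the $\nu$, up to the Weyl group of $L$. On such a component $\lambda$ acts
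through $\nu$ on $M$ and on the tangent space $\uu^*$. The component is a point if $\nu$ has centralizer $L$.

Let $N_\pm$ be the parts of its normal bundle with positive and negative weights. We filter
$R\Gamma(G/Q,M)$ by supports in the Bia\l ynicki-Birula cells tangent to $N_-$. The contribution of a cell has
a filtration, finite in each weight, whose associated graded is the cohomology of
\[
M\otimes\det N_+\otimes\Sym(N_+\oplus N_-^*)
\]
on the fixed component. The line bundle $\det N_+$ has weight $\uu_\nu^-$, and $N_+\oplus N_-^*$ has positive
weights. Both claims follow.
\end{proof}

\begin{prop}\label{prop:weights}\hfill
\begin{enumerate}
\item If $s$ is admissible, then $\Ec^\ell_s$ is balanced. In particular $\Ec_\mu$ is cuspidal.
\item Every weight $\chi$ of $P_\tau$ satisfies $\pp_\chi\geq\pp_\tau$.
\item For the subdivision $a_j=d_1+\dots+d_j$ of $\pp_\tau$, we have
$\dim\ol{\Res P_\tau}\leq|\Sg_\tau|\cdot\dim\ol{\Ec_\tau}$.
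\end{enumerate}
\end{prop}

\begin{proof}
(a) We use Lemma \ref{lem:morse} with $\lambda=\lambda_a$, so that $\nu$ is the indicator function of a set $I$
of size $a$. Up to a trivial $T$-module, $M$ is the tensor product of the character $\sum(s_j-s_{j-1})e_j$
with $\Lambda^\bullet\n_2^*\otimes(\Lambda^\bullet\n)^{\otimes2}$. Let $b$ be the number of $j<n$ with $j\in I$
and $j+1\notin I$. Then $(\n_2)^+_\nu=\n_\nu^+-b$ and $\n_\nu^++\n_\nu^-=a(n-a)$. Hence
\[
\low_\nu M+\n_\nu^-+a(n-a)=b+\sum_{j\in I}(s_j-s_{j-1}).
\]
A maximal interval $[i+1,j]$ of $I$ contributes $s_j+1-s_i$ to the right hand side if $j<n$, and $s_n-s_i$ if
$j=n$. In both cases this is at least $\mu(j-i)$. So the right hand side is at least $\mu a$.

(b), (c) Let $\lambda$ be weakly decreasing, and let $\nu$ be a permutation of $\lambda$. Put
$\underline\mu=(\mu_1^{d_1},\dots,\mu_r^{d_r})\in\QQ^n$. For $P_\tau=\Ind\Ec_\tau$ we have
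$M=\ol{\Ec_\tau}\otimes\det\uu^*\otimes(\Lambda^\bullet\uu)^{\otimes3}$. Since
$\g_\lambda^+=\mathfrak l_\nu^++\uu_\nu^++\uu_\nu^-$, we get
\[
\low_\nu M+\uu_\nu^-+\g^+_\lambda=\low_\nu\ol{\Ec_\tau}+\mathfrak l_\nu^+
\;\geq\;\langle\nu,\underline\mu\rangle\;\geq\;\langle\lambda,\underline\mu\rangle.
\]
To see the first inequality, write $\nu$ on each block as a constant plus a sum of indicator functions of
nested proper subsets, and use that $\Ec_{\mu_j}$ is cuspidal. This also shows that it is strict unless
$\nu$ is constant on each block. The second one is the rearrangement inequality. Taking
$\lambda=\lambda_a$ gives (b).

For (c), take $\lambda=\sum_j\lambda_{a_j}$, which has $r$ distinct values. The weights of $P_\tau$ which
occur in $\Res P_\tau$ have $\lambda$-weight $\langle\lambda,\underline\mu\rangle-\g^+_\lambda$. If both
inequalities are equalities, then $\nu$ takes $r$ distinct constant values on the $r$ blocks, and it is
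obtained from $\lambda$ by an element of $\Sg_\tau$. Such a $\nu$ has centralizer $L$, and the lowest weight of
$M$ has multiplicity $\dim\ol{\Ec_\tau}$.
\end{proof}

\subsection{Restriction to companion matrices}
Let $\mathfrak c\subset\hh$ be the affine space of companion matrices, which send the $j$-th basis vector to
the $(j+1)$-st for $j<n$. Put
\[
\Omega=\n'\times\n'\times\mathfrak c\subset\vv_Z,\qquad\Wh(F)=H^\bullet(F|_\Omega).
\]
This makes sense because $W$ vanishes on $\Omega$. Let $\Omega_0\subset\Omega$ be the subvariety where $X,Y$ are
scalar and $Z$ has a single eigenvalue. The functions $x,y,z$ identify $\Omega_0$ with $\AAA^3$. Recall that
on a smooth variety, the cohomology of a $\ZZ/2$-graded complex of vector bundles is supported exactly at the
points where the fiber is not exact.

\begin{lem}\label{lem:rep}
Let $F$ be cuspidal and $s$ admissible. Inverting the coordinates $Z_{j+1,j}$ on $\vv_Z$ does not change the
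complex \eqref{eq:adj} for $\Hom^\bullet(F,\Ec_s^Z)$. Consequently
$\Hom^\bullet(F,\Ec_s^Z)=H^\bullet(F^\vee|_\Omega)$.
\end{lem}

\begin{proof}
Take $F$ minimal and invert the coordinates one at a time. The function $Z_{j+1,j}$ has $\lambda_j$-weight $1$.
The other subdiagonal coordinates have weight $0$, and the remaining coordinates and $\n^*$ have weights
$\leq0$. So the quotient of the coordinate ring after the $j$-th step by the ring before it has
$\lambda_j$-weights $\leq-1$. The weights of $\ol F^*$ are $<j(n-j)-\mu j$, and that of $\chi_s$ is
$s_j+1-j(n-j)$. The total is $<s_j-\mu j\leq0$, so no new invariants appear. Finally, $B/\Gm$ acts freely on
the locus of $\vv_Z$ where all $Z_{j+1,j}$ are invertible, and $\Omega$ is a section of this action.
\end{proof}

\begin{lem}\label{lem:cons}
If $F$ is cuspidal and nonzero, then $\Wh(F)\neq0$. Hence $\Hom^\bullet(F,\Ec^Z_s)\neq0$ for all admissible $s$.
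\end{lem}

\begin{proof}
Restrict the minimal model of $F$ to $Y=0$, and tensor it with the Koszul complex of $\tr Z,\dots,\tr Z^n$.
We get a complex $D$ on the space of pairs $(X,Z)$, whose terms have the same weights as $F$. Its support is
$G$-stable and contains $0$. It consists of commuting pairs with $Z$ nilpotent, because the partial derivatives
of $W$ are null-homotopic on $F$. Choose $e$ with $(0,e)$ in the support and with an orbit of maximal
dimension. It suffices to show that $e$ is regular, for then $(0,e)$ is conjugate to a point of $\Omega$.

Suppose that $e$ is not regular. Then it commutes with a cocharacter $\lambda$ conjugate to some $\lambda_a$,
$0<a<n$. Choose $\lambda$-stable complements $N_1$ of $\ker(\operatorname{ad}e)$ and $N_2$ of $[\g,e]$ in $\g$.
Then $N_1\oplus N_2\simeq\g$ as representations of $\lambda$. The point $(0,e)$ is isolated in the intersection
of the support of $D$ with $N_1\times(e+N_2)$. Indeed, near this point $[X,Z]=0$ forces $X=0$. Then $Z$ is
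conjugate to $e$ by maximality, and $Z=e$ by transversality.

Restrict $D$ to $(0,e)+N$, where $N$ is the sum of the nonzero weight spaces of $N_1\oplus N_2$. The stalk
$H$ of the cohomology at $(0,e)$ is nonzero and finite-dimensional. The cohomology of the fiber of $D$ at $(0,e)$
is computed by a spectral sequence which starts from $H\otimes\Lambda^\bullet N^*$ and whose differentials
lower the exterior degree. The highest $\lambda$-weight of $H\otimes\Lambda^\bullet N^*$ occurs in a single
exterior degree, so it survives. So does the lowest one. These two weights differ by at least
$N^+_\lambda+N_\lambda^-=2a(n-a)$. This is impossible, since $F$ is cuspidal.
\end{proof}

Let $\PP^1$ be the set of lines $\ell$ in the $(X,Y)$-plane. The objects $\Ec^\ell_s$ form a family over $\PP^1$,
which is equivariant for the torus $\Gm^3$ defining the grading.

\begin{lem}\label{lem:comp}
For $\ell\in\PP^1$, the sheaf $\Wh(\Ec_s^\ell)$ is a line bundle on $\Omega_0$. The cohomology of the restriction
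of the whole family to $\PP^1\times\Omega$ is a line bundle on $\PP^1\times\Omega_0$.
\end{lem}

\begin{proof}
The object $\Ec_s^\ell$ is the pushforward of a line bundle on $G\times^B\vv_\ell$, and $Z$ lies in $\n'$ on
$\vv_\ell$. The map $G\times^B\n'\to\g$ is transversal to $\mathfrak c$. The preimage of $\mathfrak c$ maps
isomorphically to the curve $\mathfrak c_0\simeq\AAA^1$ of companion matrices with a single eigenvalue. So the
restriction of $\Ec^\ell_s$ to $\g^2\times\mathfrak c$ is a line bundle on a vector subbundle $\mathfrak w$ of
$\g^2\times\mathfrak c_0$ on which $W$ vanishes. The quotient bundle $N=\g^2/\mathfrak w$ has rank
\[
\operatorname{codim}\hh+\operatorname{codim}\n'=(\dim\n-n+1)+(\dim\n+n-1)=2\dim\n.
\]

Let $\alpha:\g^2\to N$ be the projection. The function $W$ is quadratic along $\g^2$, and the pairs of scalars
lie in $\mathfrak w$ and in its radical. So $W=\langle\alpha,\beta\rangle$ for a bundle map $\beta:\g^2\to N^*$
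which vanishes on scalars. The Koszul resolution of $\Oc_{\mathfrak w}$ as a factorization is the spinor module
$\Lambda^\bullet N^*$ of $N\oplus N^*$, with Clifford multiplication by $(\alpha,\beta)$ as differential.

We restrict it to $\n'\times\n'$. Over $Z\in\mathfrak c_0$, the kernel of $(\alpha,\beta)$ lies in the radical of
$W$, which consists of the pairs of matrices commuting with $Z$. An element of $\n$ kills the first basis
vector, which is cyclic for $Z$. So if it commutes with $Z$, it is zero. Thus $(\alpha,\beta)$ embeds
$\n\oplus\n$ in $N\oplus N^*$. The image is isotropic, because $W$ vanishes on $\Omega$, and it has half the
rank. The spinor module is therefore locally free of rank one over $\Lambda^\bullet(\n\oplus\n)$. Our complex
is then the Koszul complex of the origin in $\n\oplus\n$, and its cohomology is a line bundle on $\Omega_0$.
The same argument applies to the family over each affine open subset of $\PP^1$.
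\end{proof}

\begin{prop}\label{prop:exc}
For every $\mu\in\QQ$ we have $\End^\bullet(\Ec_\mu)=\sA$.
\end{prop}

\begin{proof}
Let $n,w,s$ be as in \eqref{eq:E}. Let $\mathcal F$ be the family $(\Ec^\ell_s)_{\ell\in\PP^1}$, twisted by a
line bundle on $\PP^1$ so that the line bundle on $\PP^1\times\Omega_0$ in Lemma \ref{lem:comp} is trivial. Put
$F_k=R\Gamma(\PP^1,\mathcal F(k))\in\Cc_n$. Every weight of $F_k$ is a weight of some $\Ec_s^\ell$, so $F_k$ is
cuspidal. Since $\Oc_{\PP^1}(-1)$ is acyclic, we have $\Wh(F_{-1})=0$. So $F_{-1}=0$ by Lemma \ref{lem:cons}.
The triangles $F_{-1}\to F_0\to\Ec_s^\ell$ for $\ell=X,Y$ now give $\Ec_s^X\simeq\Ec_s^Y$. A cyclic permutation
of $X,Y,Z$ gives $\Ec^Z_s\simeq\Ec^X_s$.

By Lemma \ref{lem:rep}, the module $\End^\bullet(\Ec_\mu)\simeq\Hom^\bullet(\Ec_s^X,\Ec_s^Z)$ is the cohomology of
the complex dual to $\Ec_s^X|_\Omega$. The cohomology of $\Ec_s^X|_\Omega$ is a line bundle on the smooth
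subvariety $\Omega_0$, so the same holds for its dual. Thus the $\sA$-algebra $\End^\bullet(\Ec_\mu)$ is a free
module of rank one, and it equals $\sA$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
Part (a) follows from Lemma \ref{lem:res} and Proposition \ref{prop:weights}(b). We prove, by induction on $n$,
that (b) holds and that the $P_\tau$ generate $\Cc_n$. The latter implies (c), by Proposition \ref{prop:DG}(c)
applied to $\MM_n\to[\MM_n/\Gm^2]$. Note that the rings in (b) are noetherian of finite global dimension.

\smallskip\noindent
\emph{Step 1: proper Levi subgroups.} Let $L=\prod GL_{n_j}\neq G$, and fix a central character $(w_j)$. Let
$P_L=\boxtimes_jP_{\tau_j}$, where the polygon of $\tau_j$ is the segment ending at $(n_j,w_j)$. We claim that
$\Hom^\bullet(E,P_L)\neq0$ for every nonzero balanced $E\in\Cc_L$ with this central character, and that
$E\in\langle P_L\rangle$.

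By induction and Proposition \ref{prop:DG}(b),(c), the objects $\boxtimes_jP_{\tau'_j}$ generate $\Cc_L$. So $E$
has a nonzero map to a shift of one of them. The proof of Lemma \ref{lem:res}, applied in the $j$-th factor,
shows that the polygon of $\tau'_j$ must be a segment. This gives the first claim. Since $P_L$ is balanced, the
second follows from the first and Lemma \ref{lem:approx}.

\smallskip\noindent
\emph{Step 2: proof of} (b). For $r=1$ this is Proposition \ref{prop:exc}. Let $r\geq2$. We have
$\End^\bullet(\Ec_\tau)=\sA^{\otimes r}=\Oc(S^r)[z_1,\dots,z_r]$.

Over $U_\circ$, the object $P_\tau$ is the pushforward of $\Ec_\tau$ by the direct sum map $\oplus$, which is
\'etale on tuples of sheaves with disjoint supports. A sheaf supported at exactly $r$ points has only one
decomposition into $r$ such nonzero summands, up to order. So $\oplus^*\oplus_*\Ec_\tau=\bigoplus_uu^*\Ec_\tau$,
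where $u$ runs over the permutations which preserve $(d_j)$. For $u\notin\Sg_\tau$ the objects $u^*\Ec_\tau$ and
$\Ec_\tau$ have different central characters. By adjunction, (b) holds after restriction to $U_\circ$.

Now use the subdivision of Proposition \ref{prop:weights}(c). By Lemma \ref{lem:res}, the object $\Res P_\tau$ is
balanced and $\End^\bullet(P_\tau)=\Hom^\bullet(\Res P_\tau,\Ec_\tau)$. By Step 1 it lies in
$\langle\Ec_\tau\rangle$. The ring $\sA^{\otimes r}$ acts by functions on $\mathfrak l^3$ and equals
$\End^\bullet(\Ec_\tau)$. Hence $\Res P_\tau\simeq\Ec_\tau\otimes_{\sA^{\otimes r}}D$ for a finite complex $D$ of
graded free $\sA^{\otimes r}$-modules, which we take to be minimal, and $\End^\bullet(P_\tau)=H^\bullet(D^\vee)$.

Proposition \ref{prop:weights}(c) shows that the total rank of $D$ is at most $|\Sg_\tau|$. The computation over
$U_\circ$ shows that $H^\bullet(D^\vee)$ has generic rank $|\Sg_\tau|$. So the differential of $D$ is zero, and
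each $\Ext^i(P_\tau,P_\tau)$ is a free $\Oc(S^r)$-module. Such a module is equal to its space of sections over
$S^r_\circ$. This proves (b).

\smallskip\noindent
\emph{Step 3: balanced objects.} Let $\pp_\tau$ be the segment ending at $(n,w)$, so that $n=rd$ and
$P_\tau=\Ec_\mu^{*r}$. Let $F$ be balanced with $\Hom^\bullet(F,P_\tau)=0$. We claim that $F=0$. For $r=1$ this is
Lemma \ref{lem:cons}, so let $r\geq2$.

If $F$ is not cuspidal, then $\Res F\neq0$ for some subdivision $0<a<n$. Since $P_\tau=\Ind P_L$, this contradicts
Lemma \ref{lem:res} and Step 1. So $F$ is cuspidal. Conversely, if $F_0$ is cuspidal, then $\Res F_0$ and
$\Res F_0^\vee$ vanish for every proper subdivision. By Lemma \ref{lem:res} for $W$ and for $-W$, we get
$\Hom^\bullet(F_0,P_\tau)=0$ and $\Hom^\bullet(P_\tau,F_0)=\Hom^\bullet(F_0^\vee,P_\tau^\vee)=0$. By Step 2 and
Lemma \ref{lem:approx}, the category of balanced objects is therefore the orthogonal sum of
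$\langle P_\tau\rangle$ and the category of cuspidal objects. We must show that the second summand is zero.

Put $s_j=\lfloor\mu j\rfloor$, and let $s'$ be obtained by lowering $s_d$ by $1$. Both sequences are admissible,
because $0<d<n$ and $\mu d\in\ZZ$. Multiplication by the coordinate $X_{d+1,d}$ on $\vv_X$ is a map
$f:\Ec^X_s\to\Ec^X_{s'}$. Let $f_0:C\to C'$ be its cuspidal component. By Lemma \ref{lem:rep}, with the letters
permuted, $f$ induces an isomorphism on $\Hom^\bullet(F_0,-)$ for all cuspidal $F_0$. So $f_0$ is an isomorphism.

On the other hand $\Wh(f)=0$. Indeed, in the proof of Lemma \ref{lem:comp}, the map $f$ becomes multiplication by
a linear form on $\mathfrak w$ which vanishes on scalars. It extends to a function on $\g^2\times\mathfrak c$
which vanishes on $\Omega_0$, and such a function kills $\Wh(\Ec^X_s)$. It follows that $\Wh(C)=0$, so $C=0$ by
Lemma \ref{lem:cons}. Then $\Hom^\bullet(F,\Ec^X_s)=0$. Lemma \ref{lem:cons}, with the letters permuted, gives $F=0$.

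\smallskip\noindent
\emph{Step 4: generation.} For $F\in\Cc_n$ of central weight $w$, let $\Pi(F)$ be the finite set of polygons $\pp$
such that $\pp\geq\pp_\chi$ for some weight $\chi$ of $F$. Let $\pp_\tau$ be a minimal element of $\Pi(F)$. We
claim that $\Hom^\bullet(F,P_\tau)\neq0$. If $\pp_\tau$ is a segment, this is Step 3. Otherwise subdivide
$\pp_\tau$ at its vertices. There is a weight $\chi$ with $\pp_\chi=\pp_\tau$, and we may take it weakly
increasing. Then $h_\chi([1,a])=\pp_\tau(a)$ at each vertex $a$, so $\Res F\neq0$. The claim follows from
Lemma \ref{lem:res} and Step 1.

Let $F''\to F\to F'$ be the triangle of Lemma \ref{lem:approx} for $P_\tau$. By Proposition \ref{prop:weights}(b)
we have $\Pi(F'')\subset\Pi(F)$. By the claim, applied to $F''$, we have $\pp_\tau\notin\Pi(F'')$. Induction on
the size of $\Pi(F)$ shows that the $P_\tau$ generate $\Cc_n$. \qed

\section{The K-theoretic Hall algebra of a surface $S$}\label{sec:global}

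\subsection{Statement of results}
Let $S$ be arbitrary again. The PBW maps are defined by means of the following fact.

\begin{prop}\label{prop:equiv}
The tautological $\Sg_\tau$-equivariant structure on $\Pc_\tau$ over $U_\circ$ extends uniquely to an equivariant
structure on $\Pc_\tau\in D^b(S^r\times\MM_n)$.
\end{prop}

For every open $U\subset S^{(n)}$ we can therefore define
\[
\Phi_\tau:D^b([S^r_U/\Sg_\tau])\lra D^b(\MM_U),\qquad\Phi_\tau(V)=\Psi_\tau(V)^{\Sg_\tau}.
\]
Write $\ind$ for the induction of equivariant sheaves from a subgroup to $\Sg_\tau$. For the trivial subgroup we
have $\Phi_\tau\circ\ind=\Psi_\tau$. Let $\Tc_\tau(U)$ be the triangulated subcategory spanned by the image of
$\Phi_\tau$.

\begin{thm}\label{thm:cat}
Let $U\subset S^{(n)}$ be open, and let $\tau,\tau'$ run over the types of length $n$.
\begin{enumerate}
\item The category $\Tc_\tau(U)$ has a bounded t-structure, and $\Phi_\tau$ identifies its heart with the category
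of $\Sg_\tau$-equivariant coherent sheaves on $S^r_U$.
\item The $\Tc_\tau(U)$ form a semiorthogonal decomposition of $D^b(\MM_U)$. We have
$\Hom(\Tc_\tau(U),\Tc_{\tau'}(U))=0$ unless $\pp_\tau\leq\pp_{\tau'}$.
\end{enumerate}
\end{thm}

The PBW theorem is the resulting statement in K-theory.

\begin{thm}\label{thm:K}\hfill
\begin{enumerate}
\item For all $i\geq0$, the functors $\Phi_\tau$ induce an isomorphism
\[
\bigoplus_\tau K_i^{\Sg_\tau}(S^r)\;\simeq\;G_i\big(\Coh_0^{(n)}(S)\big).
\]
More generally, for every locally closed $\Sigma\subset S^{(n)}$ they induce an isomorphism
$\bigoplus_\tau G_i^{\Sg_\tau}(c_\tau^{-1}\Sigma)\simeq G_i(\pi^{-1}\Sigma)$.
\item If a type $\tau$ is the concatenation of $\tau'$ and $\tau''$, then
\[
\Phi_{\tau'}(V')*\Phi_{\tau''}(V'')\simeq\Phi_\tau\big(\ind(V'\boxtimes V'')\big).
\]
\end{enumerate}
\end{thm}

The derived McKay equivalence $D^b([S^m/\Sg_m])\simeq D^b(\Hilb^m(S))$ of \cite{BKR}, \cite{Ha} is an integral
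functor, so it extends to products. Thus (a) gives \eqref{eq:intro}. By (b), the types $(\mu,\dots,\mu)$ give an
embedding of rings $\bigoplus_mK_0^{\Sg_m}(S^m)\subset G_0(\Coh_0(S))$, where the source has the induction product.
Also by (b), the map $\Phi_\tau$ sends an external product of classes of distinct slopes to their ordered Hall
product.

\begin{exas}\hfill
\begin{enumerate}
\item The group $G_i(\Coh_0^{(2)}(S))$ is the sum of a copy of $K_i(S^2)$ for each pair of integers $a<b$, a copy of
$K_i(\Hilb^2(S))$ for each integer, and a copy of $K_i(S)$ for each element of $\frac12+\ZZ$.
\item Let $C\subset S$ be any closed subset, and take $\Sigma=C^{(n)}$. The stack of sheaves of length $n$ which are
set-theoretically supported on $C$ has the K-groups $\bigoplus_\tau G_i^{\Sg_\tau}(C^r)$.
\end{enumerate}
\end{exas}

\subsection{Proof of Proposition \ref{prop:equiv}}\label{ss:equiv}
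For a small $U$ put $\Oc_U=\Oc(S_U^r)$ and $B_U=\Oc_U\rtimes\Sg_\tau$. Let $E_U$ be the dg-algebra of derived
endomorphisms of $P_\tau|_{\MM_U}$. By Theorem \ref{thm:flat}(b) and \eqref{eq:bc},
\begin{equation}\label{eq:EU}
H^\bullet(E_U)=\Oc_U[z_1,\dots,z_r]\rtimes\Sg_\tau,\qquad H^0(E_U)=B_U.
\end{equation}

For $u\in\Sg_\tau$ and any open $U$, let $H_u(U)$ be the complex $\RHom(u^*\Pc_\tau,\Pc_\tau)$ on
$S_U^r\times\MM_U$. Both kernels are supported on $S^r\times_{S^{(n)}}\Coh_0^{(n)}(S)$, so $H_u$ satisfies
Zariski descent in $U$. For small $U$ the scheme $S_U^r$ is affine, and $\Pc_\tau$ is the same thing as
$P_\tau|_{\MM_U}$ with its action of $\Oc_U$. Hence $H_u(U)$ is the Hochschild cochain complex of $\Oc_U$ with
coefficients in the bimodule $E_U$, one of the two actions being twisted by $u$.

By \eqref{eq:EU} this complex has no cohomology in negative degrees. Its $H^0$ consists of the elements of $B_U$
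which intertwine the two actions. Since $\Sg_\tau$ acts freely on a dense open subset, this is the free
$\Oc_U$-module spanned by one element of the group. By descent, $H_u(U)$ has no negative cohomology for any $U$,
and $H^0(H_u(U))$ is the space of sections over $S_U^r$ of a line bundle on $S^r$.

The tautological isomorphism $u^*\Pc_\tau\to\Pc_\tau$ is a section of this line bundle over $S^r_\circ$. The
complement has codimension $2$, so the section extends uniquely. The extensions satisfy the cocycle condition,
because they do so over $S_\circ^r$. In particular they are invertible. There are no higher coherence conditions:
the negative Ext groups vanish, so the spaces of maps between the $u^*\Pc_\tau$ are discrete. \qed

\subsection{Proof of Theorem \ref{thm:cat}}
(a) Let $V,V'$ be equivariant coherent sheaves. We claim that the cone of
\begin{equation}\label{eq:compare}
\RHom(V,V')\lra\RHom(\Phi_\tau V,\Phi_\tau V')
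\end{equation}
has cohomology only in degrees $\geq2$. Both sides satisfy Zariski descent in $U$, and the condition is preserved
by limits. So we may assume that $U$ is small.

Then $D^b([S^r_U/\Sg_\tau])$ is the category of perfect right $B_U$-modules. The functor $\Phi_\tau$ sends the free
module $\ind(\Oc)$ to $P_\tau|_{\MM_U}$, so it gives a morphism of dg-algebras $B_U\to E_U$. On $H^0$ this is the
isomorphism in \eqref{eq:EU}, because the two agree over $U_\circ$. The right hand side of \eqref{eq:compare} is
$\RHom_{B_U}(V,V'\otimes^L_{B_U}E_U)$, as one checks on free modules. So the cone is
\[
\RHom_{B_U}\big(V,\;V'\otimes^L_{B_U}\operatorname{Cone}(B_U\to E_U)\big).
\]
By \eqref{eq:EU}, the cohomology groups of $\operatorname{Cone}(B_U\to E_U)$ lie in degrees $\geq2$ and are free
left $B_U$-modules. Hence the tensor product lies in degrees $\geq2$, and the claim follows. Thus
\eqref{eq:compare} is bijective on $H^i$ for $i\leq1$, and Lemma \ref{lem:heart} gives (a).

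(b) Over a small open set, the objects of $\Tc_\tau(U)$ lie in the thick subcategory generated by $P_\tau$. So the
vanishing follows from Theorem \ref{thm:flat}(a), formula \eqref{eq:bc} and descent.

Let $F\in\IndCoh(\MM_U)$ be right orthogonal to all the $\Tc_\tau(U)$. Let $\Psi_\tau^R$ be the right adjoint of
$\Psi_\tau:\QCoh(S_U^r)\to\IndCoh(\MM_U)$. Since $\Tc_\tau(U)$ contains $\Psi_\tau(V)$ for every perfect $V$, we have
$\Psi_\tau^R(F)=0$. The functor $\Psi_\tau^R$ is the composition of $p^!$ with the right adjoint of
$q^*(-)\otimes\Lc(\tau)$. Both commute with restriction to open subsets of $U$. For the second one, this is because
it is right adjoint to a $\QCoh(S^r_U)$-linear functor which preserves compact objects, so that it is continuous
and $\QCoh(S_U^r)$-linear.

Hence, for every small $U'\subset U$, the restriction of $F$ to $\MM_{U'}$ is right orthogonal to all the
$P_\tau|_{\MM_{U'}}$. These objects generate $D^b(\MM_{U'})$, by Theorem \ref{thm:flat}(c) and
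Proposition \ref{prop:DG}(c). So $F$ vanishes locally, and $F=0$. By Proposition \ref{prop:DG}(a), the $\Tc_\tau(U)$
generate $D^b(\MM_U)$. They are semiorthogonal and, by Lemma \ref{lem:heart}, idempotent complete. So the
triangulated subcategory which they span is already thick, and it equals $D^b(\MM_U)$. \qed

\subsection{Proof of Theorem \ref{thm:K}}
(a) K-theory is additive in finite semiorthogonal decompositions and commutes with filtered unions. So
Theorem \ref{thm:cat}(b) gives $G_i(\MM_U)=\bigoplus_\tau K_i(\Tc_\tau(U))$. By Lemma \ref{lem:heart}, the functor
$\Phi_\tau$ identifies $G_i^{\Sg_\tau}(S^r_U)$ with $K_i(\Tc_\tau(U))$. This proves (a) when $\Sigma$ is open.

In general write $\Sigma=U\setminus U'$ with $U'\subset U$ open. The functors $\Phi_\tau$ commute with restriction
to $U'$, so they preserve the subcategories of complexes supported over $\Sigma$. By the theorem of the heart and
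d\'evissage, the K-groups of these subcategories are $G_i^{\Sg_\tau}(c_\tau^{-1}\Sigma)$ and $G_i(\pi^{-1}\Sigma)$.
We get a map between the localization sequences, and the five lemma applies.

(b) By associativity of the Hall product and base change, $\Pc_\tau$ is the Hall product of $\Pc_{\tau'}$ and
$\Pc_{\tau''}$, taken with parameters in $S^r$. This gives it a second equivariant structure for
$\Sg_{\tau'}\times\Sg_{\tau''}$. It is tautological over $U_\circ$, so by \S\ref{ss:equiv} it agrees with the first
one. The left hand side of (b) is therefore $\Psi_\tau(V'\boxtimes V'')^{\Sg_{\tau'}\times\Sg_{\tau''}}$, and this is
the right hand side by Frobenius reciprocity. \qed

\subsection{Rational coefficients}
Let $\alpha$ be a multiset of $l$ pairs $(n_j,w_j)\in\ZZ_{>0}\times\ZZ$, listed so that $w_j/n_j$ is weakly
increasing. Let $\Aut\alpha\subset\Sg_l$ be the stabilizer of this list. Put $k_j=\gcd(n_j,w_j)$, and let $\tau$ be
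the type obtained by repeating $w_j/n_j$ exactly $k_j$ times, for each $j$. Let $\Delta:S^l\to S^r$ be the product of
the diagonals $S\to S^{k_j}$. Let $\psi_k$ be the alternating sum of the exterior powers of the reflection
representation of $\Sg_k$. Its character is $k$ on the $k$-cycles and $0$ elsewhere. Inducing from
$\prod_j\Sg_{k_j}$, we define
\[
\vartheta_\alpha:K_i(S^l)\lra G_i(\Coh_0(S)),\qquad
\vartheta_\alpha(\gamma)=\Phi_\tau\ind\big(\Delta_*\gamma\otimes(\psi_{k_1}\boxtimes\dots\boxtimes\psi_{k_l})\big).
\]
For $l=1$ the classes $\vartheta_{(n,w)}(\gamma)$ are supported on the sheaves with one-point support, as are the
generators in \cite{KV}. By Theorem \ref{thm:K}(b), for $\gamma_j\in K_0(S)$ we have
\[
\vartheta_\alpha(\gamma_1\boxtimes\dots\boxtimes\gamma_l)=
\vartheta_{(n_1,w_1)}(\gamma_1)*\dots*\vartheta_{(n_l,w_l)}(\gamma_l).
\]

\begin{cor}\label{cor:Q}
The maps $\vartheta_\alpha$ give an isomorphism
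$\bigoplus_\alpha(K_i(S^l)\otimes\QQ)^{\Aut\alpha}\simeq G_i(\Coh_0(S))\otimes\QQ$. This is \eqref{eq:introQ}, the
pair $(n,w)$ corresponding to $t^nq^w$.
\end{cor}

\begin{proof}
We may extend scalars to $\CC$. Let a finite group $\Gamma$ act on a quasi-projective variety $M$. For $u\in\Gamma$, let
$\delta_u$ be the characteristic function of $u$, viewed as an element of the complexified representation ring of
$\langle u\rangle$. By \cite{Vi}, tensoring with $\delta_u$, pushing forward to $M$ and inducing to $\Gamma$ gives an
isomorphism
\[
\bigoplus_u(G_i(M^u)\otimes\CC)^{Z_\Gamma(u)}\simeq G_i^\Gamma(M)\otimes\CC,
\]
where $u$ runs over representatives of the conjugacy classes. The multisets $\alpha$ correspond bijectively to the
pairs formed by a type $\tau$ and a conjugacy class in $\Sg_\tau$, namely that of a product $u$ of cycles of lengths
$k_j$. We have $(S^r)^u=S^l$, and the centralizer of $u$ acts on it through $\Aut\alpha$. The group $\prod\Sg_{k_j}$
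acts trivially on $S^l$, and the induction of $\delta_u$ to this group is a nonzero multiple of
$\boxtimes_j\psi_{k_j}$. So the claim follows from Theorem \ref{thm:K}(a).
\end{proof}

\section{Chow groups and motives}\label{sec:mot}

\subsection{Statement of results}
In this section all coefficients are rational. Let $\DM(\Xc)$ be the category of Beilinson motives over $\Xc$, with
its six operations, see \cite{CD} for schemes and \cite{Kh} for stacks. Let $\omega_\Xc$ be the dualizing object, and
write $\langle j\rangle=(j)[2j]$. For a quotient stack, the group $\Hom(\QQ\langle j\rangle[i],\omega_\Xc)$ is the
equivariant higher Chow group $A_j(\Xc,i)$, see \cite{KR}. For $i=0$ it is the usual Chow group $A_j(\Xc)$.

The stack of sheaves of length $n$ supported at a single point is irreducible of dimension $1$, see
\cite[\S 7.1]{KV}. For $k\geq0$, let $\theta_{n,k}$ be the cap product of its fundamental class with $ch_k$ of the
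tautological bundle. Let $\alpha$ now be a multiset of $l$ pairs $(n_j,k_j)$ with $n_j\geq1$, $k_j\geq0$ and
$\sum n_j=n$. Put $|\alpha|=\sum(1+k_j)$, and let $c_\alpha:S^l\to S^{(n)}$ be the map $(x_j)\mapsto\sum n_jx_j$.

Take the virtual pullback of $\boxtimes_j\theta_{n_j,k_j}$ to the stack of filtrations, and push it forward by the
map which records the $l$ support points and the total sheaf. Averaging over the $l!$ orders of the factors, we get an
$\Aut\alpha$-invariant class
\[
\Gamma_\alpha\in A_{2l-|\alpha|}\big(S^l\times_{S^{(n)}}\Coh_0^{(n)}(S)\big)
=\Hom\big(c_{\alpha*}\omega_{S^l}\langle-|\alpha|\rangle,\;\pi_*\omega\big).
\]
The equality holds by base change, because $c_\alpha$ is finite and $S^l$ is smooth. In Borel--Moore homology the
correspondences $\Gamma_\alpha$ act as the components of the map $\sigma$ in \eqref{eq:KV}, by the projection formula.
Here $(n,k)$ corresponds to $t^nq^{k+1}\in\Theta'$.

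\begin{thm}\label{thm:mot}
The classes $\Gamma_\alpha$ define an isomorphism in $\DM(S^{(n)})$:
\[
\sigma^{\rm mot}:\bigoplus_\alpha\big(c_{\alpha*}\omega_{S^l}\big)^{\Aut\alpha}\langle-|\alpha|\rangle
\;\simeq\;\pi_*\omega_{\Coh_0^{(n)}(S)}.
\]
\end{thm}

Applying $\Hom(\QQ\langle j\rangle[i],-)$ gives \eqref{eq:introA}.

\begin{rem}\label{rem:kun}
Let $S$ be projective with $H^0(S,K_S)\neq0$. The class of the diagonal is then not in the image of
$A_\bullet(S)\otimes A_\bullet(S)$. So the theorem shows that the literal analog of \eqref{eq:KV}, the map
$\Sym(A_\bullet(S)\otimes\Theta')\to A_\bullet(\Coh_0(S))$, is not surjective.
\end{rem}

\subsection{The fibers of the support map}
Call a motive over $\CC$ \emph{cellular} if it has the form $\bigoplus_jV_j\otimes\QQ\langle j\rangle$, where the
vector spaces $V_j$ are finite-dimensional and vanish for $j\gg0$. Such a sum is also the product, since motivic
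cohomology vanishes in negative weights. Let $\Nc_m$ be the stack of pairs of commuting nilpotent $m\times m$ matrices.

\begin{lem}\label{lem:cell}
Let $\Nc=\prod_j\Nc_{m_j}$, and let $a:\Nc\to\operatorname{Spec}\CC$ be the projection. Then $a_*\omega_\Nc$ is
cellular, with $V_j=A_j(\Nc)$, and the cycle map $A_\bullet(\Nc)\to H^{\rm BM}_\bullet(\Nc)$ is bijective.
\end{lem}

\begin{proof}
Let $X$ be nilpotent. The algebra of matrices commuting with $X$, divided by its radical, is a product of matrix
algebras. An element $Y$ of this algebra is nilpotent if and only if its image $\ol Y$ in the quotient is.
Stratify $\Nc_m$ by the Jordan types of $X$ and of $\ol Y$. There are finitely many strata, each of the form
$[\AAA^e/H]$, where $H$ is an extension of a product of general linear groups by a unipotent group. The same is then
true of $\Nc$.

Both claims hold for such a stratum, by homotopy invariance and the cell decomposition of Grassmannians. The
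localization triangles split, because $\Hom(\QQ\langle j\rangle,\QQ\langle j'\rangle[1])=0$ for all $j,j'$. The
localization sequences in Borel--Moore homology break into short exact sequences by parity. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mot}}
The cycle classes of the $\Gamma_\alpha$ define a similar morphism $\sigma^{\rm top}$ of complexes of sheaves on
$S^{(n)}(\CC)$. The open sets $\prod_jD_j^{(m_j)}$, where the $D_j\subset S$ are disjoint balls, form a basis of the
topology. On the cohomology of such a set, $\sigma^{\rm top}$ is a direct summand of the map \eqref{eq:KV} for the
analytic surface $\bigsqcup D_j$. That map is an isomorphism for every analytic open subset of $S$, by
\cite[\S 7.7]{KV}. So $\sigma^{\rm top}$ is an isomorphism, cf.~\cite[App.~A]{D2}.

Stratify $S^{(n)}$ by the multiplicities of the points. \'Etale locally on a stratum, we can order the points and
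choose \'etale coordinates around each of them. This gives finitely many maps $g:\Sigma\to S^{(n)}$, with $\Sigma$ smooth
and connected, which form an \'etale cover of each stratum and have the following property. Up to nilpotents, the
pullback of $\Coh_0^{(n)}(S)$ to $\Sigma$ is $\Sigma\times\Nc$, with $\Nc$ as in Lemma \ref{lem:cell}, and the pullback
of each $S^l$ is a finite union of disjoint copies of $\Sigma$. The functors $g^!$ are jointly conservative, by
localization and \'etale descent. So it suffices to prove that each $g^!\sigma^{\rm mot}$ is invertible.

The functor $g^!$ commutes with direct sums. By base change and Lemma \ref{lem:cell}, the map $g^!\sigma^{\rm mot}$ has
the form
\[
\bigoplus_jV'_j\otimes\omega_\Sigma\langle j\rangle\lra\bigoplus_jA_j(\Nc)\otimes\omega_\Sigma\langle j\rangle,
\]
where the $V'_j$ are finite-dimensional and vanish for $j\gg0$. We have
$\Hom(\omega_\Sigma\langle j\rangle,\omega_\Sigma\langle j'\rangle)=A^{j'-j}(\Sigma)$. So this map is a matrix with
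entries in the ring $A^\bullet(\Sigma)$. The ideal $A^{>0}(\Sigma)$ is nilpotent. Hence the matrix is invertible as soon
as its reductions $\delta_j:V'_j\to A_j(\Nc)$ modulo this ideal are bijective.

On Chow groups, $g^!\sigma^{\rm mot}$ acts by refined intersection with the $\Gamma_\alpha$ over the smooth varieties
$S^l$, followed by proper pushforward. These operations commute with the cycle map. So, by Lemma \ref{lem:cell}, the
image of our matrix under $A^\bullet(\Sigma)\to H^\bullet(\Sigma)$ is the matrix of the map which $g^!\sigma^{\rm top}$
induces on hypercohomology. This is an isomorphism of free $H^\bullet(\Sigma)$-modules. Its reduction modulo
$H^{>0}(\Sigma)$ is $\bigoplus_j\delta_j$, so every $\delta_j$ is bijective. \qed

\end{document}
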